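# THE STRONG MAXIMUM PRINCIPLE FOR THE ONE-PHASE $p$-BERNOULLI PROBLEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an open set $D\subset\mathbb R^n$ and $1<p<\infty$, we consider two minimizers $u\le v$ of the Alt–Caffarelli functional associated with the $p$-Laplacian. We show that if their free boundaries have no regular point in common, then they have no point in common at all. This extends to every $p$ the theorem obtained by Edelen, Spolaor and Velichkov for $p=2$.

The proof uses neither a monotonicity formula nor a comparison principle at interior critical points. Its main ingredient is a lower bound for positive Jacobi fields that are defined only where the gradient does not vanish. As applications, we obtain a strict comparison theorem for the Dirichlet problem and the smoothness, in all dimensions, of graphical free boundaries of monotone minimizers.

## 1. Introduction

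The regularity theory of Alt and Caffarelli [AC] for the one-phase Bernoulli problem has been extended to a large class of quasilinear functionals, the model being

$$
J(u,U)=\int_U\Big(|\nabla u|^p+(p-1)\chi_{\{u>0\}}\Big)\,dx,\qquad 1<p<\infty. \tag{1.1}
$$

A nonnegative minimizer $u$ is locally Lipschitz and is $p$-harmonic where it is positive. Its free boundary $\Gamma_u$ consists of a smooth hypersurface $\operatorname{reg}u$, on which $|\nabla u|=1$, and a closed singular set of $H^{n-1}$-measure zero, cf. [DP], [MW]. Singular points do occur, already for $p=2$ [DJ1].

Suppose that $u\le v$ are minimizers whose free boundaries touch. If the point of contact is regular for both, Hopf's lemma shows that $u\equiv v$ near it. The question is whether contact can take place at singular points only. For area-minimizing hypersurfaces this was excluded by Simon [S]; see also [I]. For (1.1) with $p=2$ it was excluded in [DJS] for isolated singularities, and in general by Edelen, Spolaor and Velichkov [ESV]. To our knowledge the question has remained open for $p\ne2$.

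In this paper we settle it for all $n\ge2$ and $1<p<\infty$. Our main result, Theorem 6.3, is the following.

> *If $u\le v$ are minimizers and $z\in\Gamma_u\cap\Gamma_v$, then every neighborhood of $z$ contains a point of $\operatorname{reg}u\cap\operatorname{reg}v$ near which $u\equiv v$. In particular, $\operatorname{reg}u\cap\operatorname{reg}v=\emptyset$ implies $\Gamma_u\cap\Gamma_v=\emptyset$.*

The proof in [ESV] follows the scheme of [S]. Dimension reduction, based on the monotonicity formula of [W], leads to a point at which $u$ and $v$ have the same tangent cones. The difference $v-u$ then produces a positive Jacobi field whose decay contradicts a Harnack inequality of the type proved in [BG].

Both steps meet obstacles when $p\ne2$. We have no monotonicity formula, so we cannot assume that blow-up limits are cones. Moreover, the linearized equation degenerates on the critical set of $u$, and this set may accumulate at singular points of the free boundary. For $n\ge3$ it is, as far as we know, undecided whether two distinct ordered $p$-harmonic functions can touch at an interior critical point. (For $n=2$, see [M].) A proof must therefore allow for the possibility that the strong comparison principle fails in the interior.

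We deal with the critical set by means of the functions

$$
\Theta_b=\Big(1+\frac{|\nabla u|^b-1}{b}\Big)_+ .
$$

For $b$ slightly less than $1$, these are subsolutions of the linearized equation, satisfy the linearized free boundary condition exactly, and vanish near the critical set. Used as weights in a De Giorgi iteration, they give a lower bound for Jacobi fields, Proposition 4.1. From it we deduce that $v-u\ge\sigma u$ wherever $v>u$ and $|\nabla u|$ is not small.

Dimension reduction is replaced by a direct argument. We push $u$ slightly across $v$ and compare their fluxes on the overlap. This shows that $\{u>0\}\cap\{v<s\}$ has measure $o(s^n)$ near a contact point, which is incompatible with the density estimates. A comparison on the overlap after a small displacement was used in [ZZ] for sub- and superminimizers of perimeter with compact contact set.

We conclude with two applications, one to the Dirichlet problem and one to free boundary graphs.

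## 2. Preliminaries

Throughout, $n\ge2$, $1<p<\infty$, and $D\subset\mathbb R^n$ is open. The Lebesgue measure of $E$ is $|E|$. The open ball with center $x$ and radius $r$ is $B(x,r)$, and $B_r=B(0,r)$. A constant is *universal* if it depends only on $n$ and $p$. Unless otherwise stated, $c$ and $C$ are positive universal constants. We put $a(\xi)=|\xi|^{p-2}\xi$.

A *minimizer in $D$* is a nonnegative $u\in W^{1,p}_{loc}(D)$ such that $J(u,U)\le J(u+f,U)$ whenever $U\subset\subset D$ is open and $f\in W^{1,p}_0(U)$. Minimality is preserved by the rescalings $u(z+rx)/r$. A minimizer is locally Lipschitz, and we write

$$
\Omega_u=\{u>0\},\qquad \Gamma_u=D\cap\partial\Omega_u,\qquad \Omega_u^*=\{x\in\Omega_u:\nabla u(x)\neq0\}.
$$

It is $p$-harmonic in $\Omega_u$, hence $C^{1,\alpha}$ in $\Omega_u$ and smooth in $\Omega^*_u$.

A point of $\Gamma_u$ is *regular* if, near it, $\Omega_u$ is one side of a smooth hypersurface, $u$ is smooth up to this hypersurface, and $|\nabla u|=1$ on it. The set of regular points is $\operatorname{reg}u$, and $\operatorname{sing}u=\Gamma_u\setminus\operatorname{reg}u$. We set $\nu=\nabla u/|\nabla u|$. On $\operatorname{reg}u$ this is the interior normal of $\Omega_u$.

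The next two theorems summarize the known results we need. They are contained in [DP]; see also [MW, §§4–7, 9].

**2.1 Theorem.** *Let $u$ be a minimizer in $D$. Then $\Omega_u$ has locally finite perimeter in $D$, its reduced boundary is $\operatorname{reg}u$, and $H^{n-1}(\operatorname{sing}u)=0$. For Lipschitz $f$ with compact support in $D$,*

$$
\int_{\Omega_u}a(\nabla u)\cdot\nabla f\,dx=-\int_{\Gamma_u}f\,dH^{n-1}. \tag{2.1}
$$

*There are universal constants $L\ge1$ and $c_0>0$ such that, if $z\in\Gamma_u$ and $B(z,2r)\subset D$, then*

$$
|\nabla u|\le L\quad\text{and}\quad u\ge c_0\operatorname{dist}(\cdot,\Gamma_u)\qquad\text{in }\Omega_u\cap B(z,r), \tag{2.2}
$$

$$
|B(z,r)\cap\Omega_u|\ge c_0r^n,\qquad |B(z,r)\setminus\Omega_u|\ge c_0r^n, \tag{2.3}
$$

$$
c_0r^{n-1}\le H^{n-1}(\Gamma_u\cap B(z,r))\le Lr^{n-1}. \tag{2.4}
$$

Near a regular point $z$ with $\nu(z)=e_n$, the *hodograph transform* of $u$ is the function $U(x',t)$ defined by $u(x',U(x',t))=t$ for $|x'-z'|\le\rho$ and $0<t\le\rho$, where $\rho$ is small. It extends smoothly to $t=0$.

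**2.2 Theorem.** *Let $u$ be a minimizer in $D$. Let $z_k\in\Gamma_u$ remain in a compact subset of $D$, let $r_k\to0$, and put $u_k(x)=u(z_k+r_kx)/r_k$. Then a subsequence converges to a minimizer $u_0$ in $\mathbb R^n$ with $0\in\Gamma_{u_0}$. The convergence is locally uniform, strong in $W^{1,p}_{loc}(\mathbb R^n)$, and in $C^1_{loc}(\Omega_{u_0})$.*

*If $z\in\operatorname{reg}u_0$, then in a fixed neighborhood of $z$ the free boundary of $u_k$ is regular for large $k$. The hodograph transforms of the $u_k$ converge to that of $u_0$ in $C^\infty$ up to $t=0$.*

The second paragraph is the usual consequence of the theorem that flat free boundaries are $C^{1,\alpha}$ graphs with uniform bounds. One combines that theorem with the boundary estimates of [L] and the Schauder estimates for the hodograph transform, cf. [KN].

By (2.2), (2.4) and a covering argument,

$$
|B(z,r)\cap\{0<u<t\}|\le Ctr^{n-1}\qquad\text{if } z\in\Gamma_u,\ B(z,6r)\subset D,\ t>0. \tag{2.5}
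$$

We call a minimizer *normalized* if $B_{10}\subset D$ and $0\in\Gamma_u$.

**2.3 Lemma.** *Let $u$ be normalized, let $f$ be Lipschitz with compact support in $B_1$, and let $\kappa=n/(n-1)$. Then*

$$
\int_{\Gamma_u}|f|\,dH^{n-1}\le C\int_{\Omega_u}|\nabla f|, \tag{2.6}
$$

$$
\Big(\int_{\Omega_u}|f|^{2\kappa}\Big)^{1/\kappa}\le C\int_{\Omega_u}|\nabla f|^2. \tag{2.7}
$$

*If moreover $f=0$ on $\{u\ge t\}$, with $t$ below a universal constant, then for $1\le q<\infty$*

$$
\int_{\Omega_u}|f|^q\le (Cqt)^q\int_{\Omega_u}|\nabla f|^q. \tag{2.8}
$$

*Proof.* Inequality (2.6) follows from (2.1), applied to $|f|$, and (2.2). Consequently $f\chi_{\Omega_u}\in BV(\mathbb R^n)$, with total variation at most $C\int_{\Omega_u}|\nabla f|$. We apply this to $f^2$ and use the Sobolev inequality for $BV$ functions and Hölder's inequality. This gives (2.7).

For (2.8), divide $\mathbb R^n$ into cubes of side $Mt$, with $M\ge 1$. A cube that meets $B_1\cap\{0<u<t\}$ lies in a ball of radius $CMt$ centered on $\Gamma_u\cap B_2$. By (2.5), if $M$ is a large universal constant, $f\chi_{\Omega_u}$ vanishes on at least half of each cube. Summing the Poincaré inequality for $BV$ functions over the cubes, we obtain

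$$
\int_{\Omega_u}|f|\le Ct\int_{\Omega_u}|\nabla f|.
$$

Now replace $f$ by $|f|^q$ and use Hölder's inequality. $\square$

**2.4 Lemma.** *There are universal constants $c_1,\delta_1>0$ with the following property. If $u$ is normalized, $y\in\Omega_u\cap B_{1/2}$ and $d=\operatorname{dist}(y,\Gamma_u)$, then $B(y,d)$ contains a ball of radius $c_1d$ on which $u\ge c_1d$ and $|\nabla u|\ge\delta_1$.*

*Proof.* Let $z\in\Gamma_u$ satisfy $|y-z|=d$. Follow the segment from $y$ towards $z$ until $u$ first equals $u(y)/2$. By (2.2) and the mean value theorem, this part of the segment contains a point $x$ with $|\nabla u(x)|\ge c_0/2$ and $u(x)\ge c_0d/2$. Then $|x-z|\ge c_0d/(2L)$, so $B(x,c_0d/(2L))\subset B(y,d)$. The interior $C^{1,\alpha}$ estimate for $p$-harmonic functions gives the required ball about $x$. $\square$

## 3. The singular set and the critical set

We call a relatively closed set $\Sigma\subset D$ *negligible* if, for each compact $K\subset D$,

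$$
|\{x\in K:\operatorname{dist}(x,\Sigma)<t\}|=O(t^2)\qquad\text{as }t\to0.
$$

Logarithmic cut-offs of the distance to such a set give Lipschitz functions $0\le\zeta_i\le1$ with

$$
\zeta_i=0\text{ near }\Sigma,\qquad \zeta_i\to1\text{ on }D\setminus\Sigma,\qquad \nabla\zeta_i\to0\text{ in }L^2_{loc}(D). \tag{3.1}
$$

The size of the singular set in quasilinear problems is the subject of [DNY], and we claim no novelty for the following bound. We include a short proof by comparison with localized translates, a method used for nonlocal perimeters in [CSV].

**3.1 Lemma.** *The singular set of a minimizer is negligible.*

*Proof.* Fix a compact set $K\subset D$ and a sequence $\{\xi_j\}$ dense in $\mathbb R^n$.

**Claim:** There is an integer $k$ with the following property. For every $z\in K\cap\operatorname{sing}u$ and $0<t<k^{-2}$, there is $j\le k$ with $|\xi_j|\le k$ such that the energy of $\max\{u,u(\cdot+t\xi_j)\}$ can be lowered by $t^n/k$ through a modification in $B(z,kt)$.

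If not, choose $z_k,t_k$ violating this for each large $k$. Let $u_0$ be a limit of the functions $u_k=u(z_k+t_k\,\cdot)/t_k$. By Theorem 2.2, $0\in\operatorname{sing}u_0$.

Fix $j$ and let $f_k=\max\{u_k,u_k(\cdot+\xi_j)\}$. Then $f_k\to f=\max\{u_0,u_0(\cdot+\xi_j)\}$ locally uniformly and in $W^{1,p}_{loc}$. If $B\subset\subset\{f>0\}$ is a ball and $\phi\in C_0^\infty(B)$, then for large $k$

$$
\int_B|\nabla f_k|^p\le\int_B|\nabla f_k+\nabla\phi|^p+\frac1k .
$$

Hence $f$ is $p$-harmonic where it is positive. By density, the same holds for $\max\{u_0,u_0(\cdot+\xi)\}$ for every $\xi$. In particular, this function is differentiable where it is positive. Taking $\xi=y-x$, we find that

$$
u_0(x)=u_0(y)>0\quad\Longrightarrow\quad\nabla u_0(x)=\nabla u_0(y).
$$

Letting $x$ and $y$ approach two regular points at equal levels, we see that $\nu$ is constant on $\operatorname{reg}u_0$. A set of locally finite perimeter in $\mathbb R^n$ with constant normal is a half-space, up to a null set. By (2.3), the origin lies on the boundary of this half-space. It thus belongs to the reduced boundary and is regular. This contradiction proves the claim.

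Now let $\eta\in C_0^\infty(D)$ equal $1$ near $K$, and put $u^{j,t}(x)=u(x+t\eta(x)\xi_j)$. We compute all energies in a fixed relatively compact neighborhood of $\operatorname{spt}\eta$. A change of variables shows that $J(u^{j,t})$ is a smooth function of $t$ near $0$, and it has a minimum at $t=0$. Therefore $J(u^{j,t})\le J(u)+O(t^2)$. We also have

$$
J(\max\{u,u^{j,t}\})+J(\min\{u,u^{j,t}\})=J(u)+J(u^{j,t}).
$$

The second term on the left is at least $J(u)$, so

$$
J(\max\{u,u^{j,t}\})\le J(u)+O(t^2). \tag{3.2}
$$

Take a maximal disjoint family of balls $B(z,kt)$ centered in $K\cap\operatorname{sing}u$. To each ball assign an index $j\le k$ given by the claim. The modifications in all balls with the same index can be made simultaneously, and the resulting energy is still at least $J(u)$. By (3.2), the family has $O(t^{2-n})$ members. The concentric balls of radius $(2k+1)t$ cover the $t$-neighborhood of $K\cap\operatorname{sing}u$, and the lemma follows. $\square$

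On $\Omega_u^*$ we consider the linearized operator

$$
\mathcal Lf=\operatorname{div}(A\nabla f),\qquad A=Da(\nabla u)=|\nabla u|^{p-2}\big(I+(p-2)\,\nu\otimes\nu\big).
$$

**3.2 Lemma.** *There is a universal $b_\infty\in(0,1)$ such that, for $b_\infty\le b\le1$,*

$$
\mathcal L\big(|\nabla u|^b/b\big)\ge c\,|\nabla u|^{p+b-4}|D^2u|^2\qquad\text{in }\Omega_u^*.
$$

*Proof.* Write $m=|\nabla u|$. At a given point choose coordinates with $\nu=e_n$, so that $\nabla m=\nabla\partial_nu$ there. Since $\mathcal L(\partial_ku)=0$ for every $k$,

$$
m\,\mathcal Lm=\sum_{k=1}^nA\nabla\partial_ku\cdot\nabla\partial_ku-A\nabla m\cdot\nabla m\ge c\,m^{p-2}\sum_{k<n}|\nabla\partial_ku|^2 .
$$

The only entry of $D^2u$ missing from the last sum is $\partial_{nn}u$. It is controlled by the equation $(p-1)\partial_{nn}u=-\sum_{k<n}\partial_{kk}u$. Thus $m\mathcal Lm\ge c\,m^{p-2}|D^2u|^2$. Finally,

$$
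\mathcal L(m^b/b)=m^{b-2}\big(m\mathcal Lm-(1-b)A\nabla m\cdot\nabla m\big),
$$

and the last term is absorbed when $1-b$ is small. $\square$

In what follows, $G$ denotes a union of connected components of $\Omega_u^*$, and we put

$$
\partial_rG=\overline G\cap\operatorname{reg}u .
$$

Every regular point has a neighborhood whose intersection with $\Omega_u$ is a connected subset of $\Omega_u^*$. Hence $G$ coincides with $\Omega_u$ near each point of $\partial_rG$.

**3.3 Lemma.** *Let $u$ be normalized and $\delta>0$. Suppose that $g=(|\nabla u|-\delta)_+\chi_G$ vanishes near each point of $\operatorname{reg}u$. Then*

$$
g(x)\le C|x|^\beta\qquad\text{in }B_1,
$$

*where $C$ and $\beta>0$ depend only on $n$, $p$ and $\min\{\delta,1\}$.*

*Proof.* Let $\tilde A=A$ on $\{g>0\}$ and $\tilde A=I$ elsewhere. By (2.2), $\tilde A$ is uniformly elliptic in $B_2$, with constants depending on $n$, $p$ and $\min\{\delta,1\}$.

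The function $g$ vanishes near every point outside $G\cup\operatorname{sing}u$. By Lemma 3.2 with $b=1$, it is a bounded, locally Lipschitz weak subsolution of $\operatorname{div}(\tilde A\nabla g)=0$ in $B_2\setminus\operatorname{sing}u$. Caccioppoli's inequality, with the cut-offs (3.1), shows that $g\in W^{1,2}_{loc}(B_2)$. The same cut-offs then show that $g$ is a subsolution in all of $B_2$.

By (2.3), $g$ vanishes on a fixed fraction of $B_{r/2}$ for every $r\le1$. The weak Harnack inequality [GT, Theorem 8.18], applied to $\sup_{B_r}g-g$, gives

$$
\sup_{B_{r/4}}g\le(1-c)\sup_{B_r}g,
$$

with $c$ depending on the same quantities. Iteration completes the proof. $\square$

**3.4 Corollary.** *There is a universal $\beta>0$ such that every normalized minimizer satisfies*

$$
|\nabla u|\le1+Cu^\beta\qquad\text{in }\Omega_u\cap B_1 .
$$

*Proof.* Given $x\in\Omega_u\cap B_1$, let $z$ be a nearest point of $\Gamma_u$. Rescale about $z$ by the factor $1/2$, apply Lemma 3.3 with $G=\Omega_u^*$ and $\delta>1$, and let $\delta\to1$. This gives $|\nabla u(x)|\le1+C|x-z|^\beta$ when $|x-z|<1/2$. In the remaining case the same bound follows from $|\nabla u|\le L$. By (2.2), $|x-z|\le u(x)/c_0$. $\square$

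## 4. A lower bound for Jacobi fields

Let $u$ be a minimizer and $G$ a union of components of $\Omega_u^*$. We call $\varphi$ a *positive Jacobi field on $G$* if there is a negligible set $\Sigma\supset\operatorname{sing}u$ such that $\varphi$ is positive and of class $C^2$ on $G\cup(\partial_rG\setminus\Sigma)$, and

$$
\mathcal L\varphi=0\ \text{ in }G,\qquad \partial_\nu\varphi=u_{\nu\nu}\,\varphi\ \text{ on }\partial_rG\setminus\Sigma. \tag{4.1}
$$

Here $u_{\nu\nu}=D^2u(\nu,\nu)=\partial_\nu|\nabla u|$. Nothing is assumed about $\varphi$ near $\Sigma$ or near the critical set.

Each derivative $\partial_ku$ satisfies (4.1). Indeed, $|\nabla u|=1$ on $\operatorname{reg}u$, so the gradient of $|\nabla u|$ is normal there, and

$$
\partial_\nu\partial_ku=\partial_k|\nabla u|=u_{\nu\nu}\,\partial_ku .
$$

Set $b_0=(1+b_\infty)/2$ and $\delta_0=(1-b_0)^{1/b_0}$. For $b_\infty\le b\le b_0$ define

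$$
\Theta_b=\Big(1+\frac{|\nabla u|^b-1}{b}\Big)_+=\Big(1+\int_0^{\log|\nabla u|}e^{bs}\,ds\Big)_+\quad\text{on }G,
$$

and put $\Theta_b=0$ on $\Omega_u\setminus G$. The second expression shows that $\Theta_b$ is nondecreasing in $b$, and that on $G$

$$
1+\log|\nabla u|\le\Theta_b\le|\nabla u|,\qquad \Theta_b=0\ \text{ where }|\nabla u|\le\delta_0. \tag{4.2}
$$

Furthermore, if $b'<b$, then

$$
\Theta_b\ge c\,(b-b')\qquad\text{on }\{\Theta_{b'}>0\}. \tag{4.3}
$$

Where $|\nabla u|\ge1/2$, this follows from (4.2). Where $|\nabla u|<1/2$, it holds because the $b$-derivative of the integral is at least $\int_0^{\log2}se^{-s}ds$. Finally,

$$
\Theta_b=1\quad\text{and}\quad\partial_\nu\Theta_b=u_{\nu\nu}\,\Theta_b\qquad\text{on }\partial_rG. \tag{4.4}
$$

**4.1 Proposition.** *There are universal constants $\tau,c_2>0$ with the following property. Let $u$ be normalized, let $\varphi$ be a positive Jacobi field on $G$, and let $\lambda>0$. If*

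$$
\big|\{x\in G\cap B_1:\ |\nabla u|>\delta_0,\ \varphi<\lambda\}\big|\le\tau,
$$

*then $\varphi\ge c_2\lambda$ on $G\cap B_{1/2}\cap\{|\nabla u|\ge1/2\}$.*

*Proof.* After multiplying $\varphi$ by a constant, we may assume $\lambda=2L$.

**Part 1.** Fix $b\in[b_\infty,b_0]$ and $k\in[1,2]$. Write $\Theta=\Theta_b$ and $P=\{x\in G:\Theta>0\}$. On $P$ define

$$
h=\varphi/\Theta,\qquad g=(k-h)_+,
$$

and put $g=0$ on $\Omega_u\setminus P$. We will show that

$$
\Big(\int_{\Omega_u}|\Theta^2g\eta|^{2\kappa}\Big)^{1/\kappa}\le C\int_{\Omega_u}g^2|\nabla\eta|^2 \tag{4.5}
$$

for all Lipschitz $\eta$ with compact support in $B_1$. Since $g$ is bounded, (3.1) and Fatou's lemma allow us to assume that $\eta$ vanishes near $\Sigma$.

The set $\overline P\cap\operatorname{spt}\eta$ is then a compact subset of $G\cup(\partial_rG\setminus\Sigma)$, so $\varphi$ is bounded below on it by a positive constant. Since $\Theta>\varphi/2$ where $g>0$, the function $f=g\eta$ has compact support in $P\cup(\partial_rG\setminus\Sigma)$. It is Lipschitz on $\overline{\Omega}_u$. This justifies the integrations by parts below.

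By (4.1) and (4.4),

$$
\operatorname{div}(\Theta^2A\nabla h)=\Theta\,\mathcal L\varphi-\varphi\,\mathcal L\Theta=-h\,\Theta\,\mathcal L\Theta\quad\text{in }P,
$$

and $A\nabla h\cdot\nu=(p-1)\partial_\nu h=0$ on $\partial_rG\setminus\Sigma$. Thus, for Lipschitz $T$ with compact support in $P\cup(\partial_rG\setminus\Sigma)$,

$$
\int_P\Theta^2A\nabla h\cdot\nabla T=\int_PT\,h\,\Theta\,\mathcal L\Theta. \tag{4.6}
$$

On $P\cap B_1$ we have $\delta_0<|\nabla u|\le L$. Hence $A$ is uniformly elliptic there, and Lemma 3.2 gives

$$
\mathcal L\Theta\ge c|D^2u|^2\ge c|\nabla\Theta|^2 .
$$

First take $T=g\eta^2$ in (4.6). The right side is nonnegative, and Young's inequality yields

$$
\int_P\Theta^2|\nabla f|^2\le C\int_P\Theta^2g^2|\nabla\eta|^2. \tag{4.7}
$$

Next take $T=f^2/h$. Since $A\nabla h\cdot\nabla(f^2/h)\le A\nabla f\cdot\nabla f$, we obtain

$$
\int_P\Theta|\nabla\Theta|^2f^2\le C\int_P\Theta^2|\nabla f|^2. \tag{4.8}
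$$

As $\Theta\le L$, inequalities (4.7) and (4.8) imply

$$
\int_{\Omega_u}|\nabla(\Theta^2f)|^2\le C\int_{\Omega_u}g^2|\nabla\eta|^2 .
$$

Applying (2.7) to a Lipschitz extension of $\Theta^2f$ supported in $B_1$, we arrive at (4.5).

**Part 2.** We now iterate, changing the exponent $b$ along with the level and the radius. For $j\ge0$ put

$$
b_j=b_\infty+2^{-j}(b_0-b_\infty),\qquad k_j=1+2^{-j},\qquad \rho_j=k_j/2,
$$

$$
S_j=\{x\in G\cap B_{\rho_j}:\ \varphi<k_j\Theta_{b_j}\}.
$$

Use (4.5) with $b=b_j$ and $k=k_j$. Choose $\eta$ supported in $B_{\rho_j}$, equal to $1$ on $B_{\rho_{j+1}}$, and with $|\nabla\eta|\le C2^j$.

On $S_{j+1}$ we have $\Theta_{b_j}\ge c2^{-j}$, by (4.3). We also have $\varphi<k_{j+1}\Theta_{b_j}$ there, so that $g\ge2^{-j-1}$. Therefore

$$
|S_{j+1}|\le C\,2^{8\kappa j}|S_j|^\kappa .
$$

By (4.2) and the hypothesis, $|S_0|\le\tau$. Since $\kappa>1$, it follows that $|S_j|\to0$ if $\tau$ is a small universal constant.

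The open set $\{x\in G\cap B_{1/2}:\varphi<\Theta_{b_\infty}\}$ is contained in every $S_j$, so it is empty. By (4.2), $\varphi\ge1-\log2$ on $G\cap B_{1/2}\cap\{|\nabla u|\ge1/2\}$. $\square$

**4.2 Corollary.** *Let $u$ be a minimizer in $\mathbb R^n$ with $\Gamma_u\neq\emptyset$, and let $G$ be a component of $\Omega_u^*$. There is no positive Jacobi field $\varphi$ on $G$ such that*

$$
\varphi\ge u\qquad\text{on }G\cap\{|\nabla u|>\delta_0\}\cap\{u>2\}.
$$

*Proof.* Suppose that $\varphi$ exists, and assume $0\in\Gamma_u$. By (2.5), there is $\mu>0$ such that

$$
|B_R\cap\{0<u<\mu R\}|\le\tau R^n\qquad\text{for all }R.
$$

When $\mu R>2$, this set contains $G\cap B_R\cap\{|\nabla u|>\delta_0,\ \varphi<\mu R\}$. Proposition 4.1, rescaled, gives

$$
\varphi\ge c_2\mu R\qquad\text{on }G\cap B_{R/2}\cap\{|\nabla u|\ge1/2\}.
$$

Letting $R\to\infty$, we conclude that $|\nabla u|<1/2$ throughout $G$. Hence $\partial_rG=\emptyset$.

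Lemma 3.3 now applies to $u(Rx)/R$ for every $\delta>0$. Letting $R\to\infty$ again, we find that $|\nabla u|\le\delta$ on $G$. As $\delta$ is arbitrary, this contradicts $G\subset\Omega^*_u$. $\square$

## 5. Separation of ordered minimizers

Let $u\le v$ be minimizers in $D$. We divide $\Omega_u^*$ into

$$
G_0=\{x\in\Omega_u^*:u(x)=v(x)\},\qquad G_+=\{x\in\Omega_u^*:u(x)<v(x)\}.
$$

**5.1 Lemma.** *Both $G_0$ and $G_+$ are unions of components of $\Omega_u^*$. If $z\in\partial_rG_0\setminus\operatorname{sing}v$, then $u\equiv v$ near $z$.*

*Proof.* At a point of $G_0$ we have $\nabla v=\nabla u\ne0$. Near that point $v-u\ge0$ solves a linear, uniformly elliptic equation, and therefore vanishes identically. Thus $G_0$ is both open and closed in $\Omega_u^*$.

Near $z\in\partial_rG_0$ we have $u=v$ on $\Omega_u$, and consequently $\Gamma_u\subset\Gamma_v$. If $z$ is regular for $v$, these two smooth hypersurfaces coincide near $z$. The sets $\Omega_u$ and $\Omega_v$ lie on the same side of this hypersurface, so $u\equiv v$ near $z$. $\square$

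The passage from differences of minimizers to Jacobi fields in the next proof is modeled on the case $p=2$, treated in [DJS] and [ESV].

**5.2 Proposition.** *Let $u\le v$ be normalized minimizers. For every $\delta>0$ there is $\sigma>0$, depending on $u$, $v$ and $\delta$, such that*

$$
v-u\ge\sigma u\qquad\text{on }G_+\cap B_1\cap\{|\nabla u|\ge\delta\}.
$$

*Proof.* We may assume $\delta\le\delta_0$. Put

$$
E=G_+\cap\{|\nabla u|\ge\delta\},\qquad \omega=(v-u)/u .
$$

Suppose, to the contrary, that $x_k\in E\cap B_1$ and $\omega(x_k)\to0$.

**Part 1. Choice of points.** By Lemma 5.1, the set $E\cap\overline B_2\cap\{u\ge t\}$ is compact for each $t>0$. Hence $\omega$ is bounded away from zero on it. It follows that

$$
t_k:=\sup\{u(x):x\in E\cap\overline B_2,\ \omega(x)\le\omega(x_k)\}\to0 .
$$

Starting at $y=x_k$, move from $y$ to a point $y'\in E$ such that

$$
|y'-y|<t_k^{-1/2}u(y),\qquad u(y')\ge2u(y),\qquad\omega(y')\le\omega(y),
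$$

and repeat as long as this is possible. The values of $u$ at least double at each step, and they do not exceed $t_k$ while the points remain in $\overline B_2$. By induction, for large $k$ all the points lie within distance $2t_k^{1/2}<1$ of $x_k$.

The process therefore ends at some $y_k\in E\cap B_2$. With $r_k=u(y_k)$ and $\varepsilon_k=\omega(y_k)$, we have $r_k\to0$, $\varepsilon_k\to0$, and

$$
v-u>\varepsilon_ku\qquad\text{on }E\cap B(y_k,t_k^{-1/2}r_k)\cap\{u\ge2r_k\}. \tag{5.1}
$$

**Part 2. The interior limit.** Put

$$
u_k(x)=\frac{u(y_k+r_kx)}{r_k},\qquad v_k(x)=\frac{v(y_k+r_kx)}{r_k},\qquad\varphi_k=\frac{v_k-u_k}{\varepsilon_k}.
$$

Then $u_k(0)=1$ and $v_k(0)=1+\varepsilon_k$. By (2.2), both free boundaries remain at bounded distance from the origin. After passing to a subsequence, Theorem 2.2 gives limits $u_0\le v_0$. These are minimizers in $\mathbb R^n$ with nonempty free boundaries, and

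$$
u_0(0)=v_0(0)=1,\qquad|\nabla u_0(0)|\ge\delta .
$$

Let $G$ be the component of $\Omega^*_{u_0}$ containing $0$. By Lemma 5.1, $u_0=v_0$ on $G$. Thus $u_k$ and $v_k$ both converge to $u_0$ in $C^1_{loc}(G)$, and hence in $C^\infty_{loc}(G)$. On compact subsets of $G$,

$$
\operatorname{div}(A_k\nabla\varphi_k)=0,\qquad A_k=\int_0^1Da\big((1-s)\nabla u_k+s\nabla v_k\big)\,ds\to Da(\nabla u_0).
$$

We have $\varphi_k\ge0$ and $\varphi_k(0)=1$. By the Harnack and Schauder estimates, a subsequence converges in $C^2_{loc}(G)$ to a positive solution of $\mathcal L\varphi=0$, where $\mathcal L$ is the linearization at $u_0$.

Suppose $x\in G$ satisfies $|\nabla u_0(x)|>\delta_0$ and $u_0(x)>2$. For large $k$ we have $\varphi_k(x)>0$, and so $y_k+r_kx$ belongs to the set in (5.1). Therefore

$$
\varphi\ge u_0\qquad\text{on }G\cap\{|\nabla u_0|>\delta_0\}\cap\{u_0>2\}. \tag{5.2}
$$

**Part 3. The boundary condition.** The set $\Sigma=\operatorname{sing}u_0\cup\operatorname{sing}v_0$ is negligible, by Lemma 3.1. Let $z\in\partial_rG\setminus\Sigma$, and choose coordinates with $\nu(z)=e_n$. By Lemma 5.1, $u_0\equiv v_0$ near $z$. By Theorem 2.2, the hodograph transforms $U_k\ge V_k$ of $u_k,v_k$ converge smoothly to the same limit $U$.

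In the variables $(x',t)$, the integrand of (1.1) becomes

$$
W(\xi)=(1+|\xi'|^2)^{p/2}\xi_n^{1-p}+(p-1)\xi_n,
$$

whose Hessian is positive definite for $\xi_n>0$. Both $U_k$ and $V_k$ solve the Euler–Lagrange equation of $W$. On $\{t=0\}$, the free boundary condition reads

$$
1+|\nabla'U_k|^2=(\partial_tU_k)^2,\qquad 1+|\nabla'V_k|^2=(\partial_tV_k)^2. \tag{5.3}
$$

This is the natural boundary condition $\partial W/\partial\xi_n=0$. Consequently $h_k=(U_k-V_k)/\varepsilon_k\ge0$ solves a linear, uniformly elliptic equation in divergence form. Its coefficients converge smoothly, and the conormal derivative of $h_k$ vanishes on $\{t=0\}$.

For $t>0$, the mean value theorem gives

$$
h_k(x',t)\to h(x',t):=\frac{\varphi}{\partial_nu_0}\big(x',U(x',t)\big).
$$

After even reflection, Harnack's inequality bounds $h_k$ above and below by positive constants, locally up to $t=0$. By the Schauder estimates, $h$ is smooth and positive up to $t=0$, and the convergence holds in $C^2$ there.

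Subtracting the two equations (5.3), dividing by $\varepsilon_k$, and passing to the limit, we obtain

$$
\nabla'U\cdot\nabla'h=\partial_tU\,\partial_th\qquad\text{on }\{t=0\}.
$$

Since $\nabla'u_0=-\nabla'U/\partial_tU$ and $|\nabla u_0|=1$ on the free boundary, this says that $h(x',u_0(x))=\varphi/\partial_nu_0$ has vanishing normal derivative. As $\partial_nu_0$ satisfies (4.1), so does $\varphi$.

Thus $\varphi$ is a positive Jacobi field on $G$, and (5.2) contradicts Corollary 4.2. $\square$

## 6. A maximum principle

In the next two lemmas, $u\le v$ are normalized minimizers, so that $0\in\Gamma_u\cap\Gamma_v$. We write $\Omega=\Omega_u$ and $\Gamma=\Gamma_u$, and $\beta$ is the exponent of Corollary 3.4. We begin by estimating the flux of $v$ through the free boundary of $u$.

**6.1 Lemma.** *If $f\ge0$ is Lipschitz with compact support in $B_1$, then*

$$
\int_\Omega a(\nabla v)\cdot\nabla f\ge-\int_\Gamma(1+Cv^\beta)f\,dH^{n-1}.
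$$

*Proof.* By (3.1) we may assume that $f$ vanishes near $\operatorname{sing}u$. On $\operatorname{spt}f$, the level sets $\{u=t\}$ are then smooth for small $t>0$ and converge smoothly to $\Gamma$. The field $a(\nabla v)$ is continuous and divergence free in $\Omega\subset\Omega_v$. By Corollary 3.4 applied to $v$,

$$
\int_{\{u>t\}}a(\nabla v)\cdot\nabla f=-\int_{\{u=t\}}f\,a(\nabla v)\cdot\nu\,dH^{n-1}\ge-\int_{\{u=t\}}(1+Cv^\beta)f\,dH^{n-1}.
$$

Now let $t\to0$. $\square$

We measure the size of the region of near contact by

$$
\mathcal V(s,R)=|\Omega\cap B_R\cap\{v<s\}|,
$$

and we fix $\theta=\min\{\beta,1/(n+1)\}$.

**6.2 Lemma.** *Suppose that, for some $\sigma>0$,*

$$
v-u\ge\sigma u\qquad\text{on }\Omega\cap B_1\cap\{|\nabla u|\ge\delta_1\}, \tag{6.1}
$$

*where $\delta_1$ is the constant of Lemma 2.4. Then for $0<R\le1/2$ and all sufficiently small $s>0$,*

$$
\mathcal V(s/2,R/4)\le C\big(s^\theta\,\mathcal V(s,R)+s\,\mathcal V(2s^{1-\theta},R)\big), \tag{6.2}
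$$

*with $C$ independent of $s$.*

*Proof.* In this proof, constants may depend on $R$ and $\sigma$. Put $\varepsilon=s^\theta$, $q=\max\{p,2\}$, and

$$
\psi=\big(s+(1-\varepsilon)u-v\big)_+ .
$$

Since $u\le v$, we have $\psi\le s$. Where $\psi>0$, we have $\varepsilon u<s$ and $v<s+u$. Hence

$$
\{\psi>0\}\subset\{v<2s^{1-\theta}\}. \tag{6.3}
$$

On $\Gamma$ we have $\psi=(s-v)_+$.

**Part 1. An upper bound for the energy of $\psi$.** Let $Y=a((1-\varepsilon)\nabla u)-a(\nabla v)$. Both gradients are bounded by $L$. The standard monotonicity inequalities for $a$ therefore give

$$
|Y|\le C,\qquad Y\cdot\nabla\psi\ge c|\nabla\psi|^q\qquad\text{a.e. in }\Omega\cap B_1 .
$$

Let $\eta\in C_0^\infty(B_R)$ satisfy $0\le\eta\le1$ and $\eta=1$ on $B_{R/2}$. We apply (2.1) and Lemma 6.1 with $f=\psi\eta$. Since $s^\beta\le\varepsilon$,

$$
\int_\Omega Y\cdot\nabla(\psi\eta)\le\int_\Gamma\big(1+Cv^\beta-(1-\varepsilon)^{p-1}\big)\psi\eta\,dH^{n-1}\le C\varepsilon\int_\Gamma(s-v)_+\eta\,dH^{n-1}.
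$$

By the trace inequality (2.6), the last integral is at most $C\mathcal V(s,R)$. Using (6.3) for the term containing $\nabla\eta$, we obtain

$$
\int_{\Omega\cap B_{R/2}}|\nabla\psi|^q\le C\big(s^\theta\,\mathcal V(s,R)+s\,\mathcal V(2s^{1-\theta},R)\big). \tag{6.4}
$$

**Part 2. A lower bound.** Put

$$
\ell=s\max\{1,L/(\sigma c_1)\},\qquad\Lambda=B_{R/3}\cap\{\ell\le u\le2\ell\}.
$$

For $y\in\Lambda$, the distance $d=\operatorname{dist}(y,\Gamma)$ lies between $\ell/L$ and $2\ell/c_0$. On the ball provided by Lemma 2.4, assumption (6.1) gives $v-u\ge\sigma c_1d\ge s$, so that $\psi=0$ there. By Poincaré's inequality,

$$
\int_{B(y,d)}\psi^q\le Cs^q\int_{B(y,d)}|\nabla\psi|^q .
$$

Let $y$ run through a maximal $(\ell/L)$-separated subset of $\Lambda$. The corresponding balls cover $\Lambda$ and have bounded overlap. For small $s$ they lie in $\Omega\cap B_{R/2}$. Thus

$$
\int_\Lambda\psi^q\le Cs^q\int_{\Omega\cap B_{R/2}}|\nabla\psi|^q. \tag{6.5}
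$$

Let $\tilde\eta\in C_0^\infty(B_{R/3})$ satisfy $0\le\tilde\eta\le1$ and $\tilde\eta=1$ on $B_{R/4}$. Define

$$
f=\psi\,\tilde\eta\,\min\{1,(2-u/\ell)_+\}.
$$

This function vanishes on $\{u\ge2\ell\}$, and it is at least $s/2$ on $\Omega\cap B_{R/4}\cap\{v<s/2\}$. By (2.8),

$$
\mathcal V(s/2,R/4)\le Cs^{-q}\int_\Omega f^q\le C\int_\Omega|\nabla f|^q\le C\int_{\Omega\cap B_{R/3}}\big(|\nabla\psi|^q+\psi^q\big)+Cs^{-q}\int_\Lambda\psi^q .
$$

By (6.3), the integral of $\psi^q$ over $\Omega\cap B_{R/3}$ is at most $s^q\mathcal V(2s^{1-\theta},R)$. Together with (6.4) and (6.5), this gives (6.2). $\square$

We can now prove the main result.

**6.3 Theorem.** *Let $n\ge2$ and $1<p<\infty$, and let $u\le v$ be minimizers of (1.1) in an open set $D\subset\mathbb R^n$. If $z\in\Gamma_u\cap\Gamma_v$, then every neighborhood of $z$ contains a point of $\operatorname{reg}u\cap\operatorname{reg}v$ near which $u\equiv v$.*

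*In particular, $\Gamma_u\cap\Gamma_v=\emptyset$ if $\operatorname{reg}u\cap\operatorname{reg}v=\emptyset$, or if $u<v$ in $\Omega_u$.*

*Proof.* Suppose the assertion fails. After rescaling about $z$ and restricting the domain, we may assume that $u$ and $v$ are normalized and that there is no point of $\operatorname{reg}u$ near which $u\equiv v$.

By Lemma 5.1, $\partial_rG_0\subset\operatorname{sing}v$. But $\partial_rG_0$ is relatively open in the smooth hypersurface $\operatorname{reg}u$, while $H^{n-1}(\operatorname{sing}v)=0$. Hence $\partial_rG_0=\emptyset$.

Lemma 3.3, with $G=G_0$ and $\delta=\delta_1/2$, now shows that $|\nabla u|<\delta_1$ on $G_0$ near the origin. After a further rescaling,

$$
\Omega\cap B_1\cap\{|\nabla u|\ge\delta_1\}\subset G_+ .
$$

Proposition 5.2 then yields (6.1), so Lemma 6.2 applies.

Suppose that $\mathcal V(s,R)=O(s^\gamma)$ as $s\to0$, for some $R\le1/2$ and $0\le\gamma\le n$. Our choice of $\theta$ gives $1-\theta\gamma\ge\theta$. Thus (6.2) implies

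$$
\mathcal V(s,R/4)=O\big(s^{\gamma+\theta}+s^{\gamma+1-\theta\gamma}\big)=O(s^{\gamma+\theta}).
$$

Starting from $\gamma=0$ and $R=1/2$, in finitely many steps we reach $R>0$ and $\gamma>n$ such that $\mathcal V(s,R)=O(s^\gamma)$.

On the other hand, $v(0)=0$, so $v<s$ on $B_{s/L}$. For small $s$, (2.3) gives

$$
\mathcal V(s,R)\ge|\Omega\cap B_{s/L}|\ge c_0(s/L)^n .
$$

This is a contradiction. $\square$

## 7. Strict comparison and free boundary graphs

For the Dirichlet problem, the hypothesis of Theorem 6.3 can be checked on the boundary data alone.

**7.1 Theorem.** *Let $D$ be bounded. Let $u,v\in W^{1,p}(D)\cap C^0(\overline D)$ be nonnegative and minimize $J(\cdot,D)$ in $u+W_0^{1,p}(D)$ and $v+W_0^{1,p}(D)$, respectively. If $u<v$ on $\partial D\cap\{u>0\}$, then*

$$
u<v\qquad\text{on }\Omega_u\cup\Gamma_u .
$$

*Proof.* Assume first that $u\le v$ in $D$, and fix $t>0$. On the compact set $\partial D\cap\{u\ge t\}$, the difference $v-u$ is bounded away from zero. Hence, for some $\varepsilon>0$,

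$$
v\ge u+\varepsilon(u-t)
$$

on the boundary of $D\cap\{u>t\}$. Both sides are $p$-harmonic in this set, so the inequality holds throughout it by the weak comparison principle. Thus $u<v$ in $\Omega_u$. By Theorem 6.3, $\Gamma_u\cap\Gamma_v=\emptyset$, which means that $v>0$ on $\Gamma_u$.

It remains to prove that $u\le v$. We have $u\le v$ on $\partial D$, so $(u-v)_+\in W_0^{1,p}(D)$. The identity

$$
J(\min\{u,v\},D)+J(\max\{u,v\},D)=J(u,D)+J(v,D)
$$

shows that $\min\{u,v\}$ and $\max\{u,v\}$ are minimizers with the boundary values of $u$ and $v$. By the first part, $u\ne v$ wherever both are positive.

It follows that $u=0$ on the boundary of $\{u>v\}$. Since $u$ is positive and $p$-harmonic in that set, the set is empty. $\square$

For $p=2$, the smoothness of graphical free boundaries of monotone minimizers is due to De Silva [D2] and De Silva and Jerison [DJ2], who also give a quantitative gradient bound. For general $p$, an a priori bound for classical solutions in the plane appears in [D1]. Proposition 4.1 yields smoothness for all $p$ and $n$.

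We use the following known result: *if the free boundary of a minimizer is a Lipschitz graph near a point, then it is $C^{1,\alpha}$ near that point.* See [FL, §8], and also [LN].

**7.2 Theorem.** *Let $u$ be a minimizer in $D$ with $\partial_nu\ge0$. Suppose that $\Gamma_u$ contains no segment parallel to $e_n$. Then $\operatorname{sing}u=\emptyset$, and $\Gamma_u$ is locally the graph of a smooth function of $x'$.*

*Proof.* We may assume that $u$ is normalized, and prove the assertion near $0$. The function $\varphi=\partial_nu\ge0$ satisfies (4.1). On each component of $\Omega_u^*$ it is either positive or identically zero. Let $G$ be the union of the components on which it is positive.

If $\varphi$ vanished on a component adjacent to a regular point, $e_n$ would be tangent to an open piece of $\operatorname{reg}u$. That piece would contain a vertical segment. Hence $\partial_rG=\operatorname{reg}u$. By Hopf's lemma and (4.1), $\varphi>0$ on $\operatorname{reg}u$. Thus $\varphi$ is a positive Jacobi field on $G$.

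By (2.5), choose $t>0$ with $|B_1\cap\{0<u<t\}|\le\tau$. Let $\lambda>0$ be a lower bound for $\varphi$ on the compact set

$$
G\cap\overline B_1\cap\{u\ge t\}\cap\{|\nabla u|\ge\delta_0\}.
$$

Proposition 4.1 gives

$$
\nu\cdot e_n\ge c_2\lambda\qquad\text{on }\operatorname{reg}u\cap B_{1/2}.
$$

Since $\nabla\chi_{\Omega_u}=\nu\,H^{n-1}|_{\operatorname{reg}u}$, the function $\chi_{\Omega_u}$ is nondecreasing in $B_{1/2}$ along every direction in an open cone about $e_n$. In view of (2.3), $\Gamma_u$ is a Lipschitz graph near $0$.

By the result quoted above, $\Gamma_u$ is $C^{1,\alpha}$ near $0$. Thus $0$ lies in the reduced boundary and is regular. Finally, $\nu(0)\cdot e_n>0$. $\square$

**Remark.** Theorem 6.3 shows that $\Gamma_u\cap\Gamma_v$ is the closure, relative to $D$, of the set of regular points near which $u\equiv v$. For $p=2$, the interior maximum principle then propagates the identity $u=v$ through a component of $\Omega_u$. For $p\ne2$, our argument propagates it only through a component of $\Omega_u^*$. Whether it extends across the critical set is an instance of the interior strong comparison problem for the $p$-Laplacian, which we do not settle here.
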